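\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator\dep{dp}
\DeclareMathOperator\het{ht}
\DeclareMathOperator\gr{gr}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bs}{\boldsymbol{s}}
\def\G{\Gamma}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\del{\delta}
\def\ka{\kappa}
\def\s{\sigma}
\def\p{\varphi}
\def\m{\mathfrak}

\begin{document}
\title[On affine LK-representations]{On affine Lawrence-Krammer representations: a short proof of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

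\begin{abstract}
Castella proved that the module $\F$ of LK-families, which parametrizes the Lawrence-Krammer representations of an Artin-Tits monoid of affine and small type over a commutative ring $\m R$, is isomorphic to $\m R^\N$. We give a short proof of this theorem. One LK-family is read off from the Burau representation, and all the others are combinations of its translates and of indicator functions of roots. The first step works for every Coxeter graph of small type, with or without triangles. We also shorten the proof of Castella's faithfulness criterion for twisted LK-representations.
\end{abstract}

\maketitle

\section*{Introduction}

The linearity of braid groups was established by Bigelow \cite{B} and Krammer \cite{K} by means of a representation that goes back to Lawrence \cite{L}. Cohen and Wales \cite{CW} and Digne \cite{Di} carried the construction over to the types $ADE$, and Paris \cite{P} to the Coxeter graphs of small type without triangles. In these \emph{Lawrence-Krammer} (LK) representations, a generator acts on a module with basis indexed by the positive roots, as the sum of an elementary map and of a map of rank one. The difficulty of the construction lies in the linear forms that define the maps of rank one.

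Castella \cite{Ca} calls an admissible choice of these forms an \emph{LK-family}. Over a commutative ring $\m R$, the LK-families form a module $\F$, and those that give representations of the Artin-Tits group form a subset $\F_{\gr}$. For the affine graphs of small type, he shows that an explicit map $\mu:\F\to\m R^\N$ is an isomorphism. His proof turns the definition of $\F$ into ten kinds of relations between coefficients and uses five of them as recursion rules. It then checks that the rules agree, on ten configurations of rank three (eight of which are left to the reader), with a further lemma for the roots $p\del-\a_i$ in which $\tilde A_2$ is treated separately. The constructions of \cite{CW,P} rest on compatibility checks of the same nature.

\medskip

Our purpose is to prove this theorem, for the same rings, graphs and map $\mu$, without these checks. We use two observations.

The first is that an LK-family, rescaled and extended by zero to the negative roots, solves a linear system on the \emph{whole} root system. In affine type this system is invariant under translation by the imaginary root $\del$. Half of the parameters are then accounted for by indicator functions of roots, and the other half by the translates of a single solution.

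The second is that this solution can be written down. Up to a constant, and to a factor depending only on the sign of an inner product, its values are coordinates of vectors in the Burau representation. They are well defined because the Burau matrices satisfy the braid relations. This holds for any graph of small type, so $\F_{\gr}$ is never empty. For graphs with triangles other than $\tilde A_2$, this was left open in \cite{Ca}; see also the discussion in \cite[\S1]{GHP}.

\medskip

The other main result of \cite{Ca}, taken up again in \cite{Ca2}, is a faithfulness criterion for ``twisted'' LK-representations. Its proof, based on an argument of H\'ee \cite{H}, is already short. We include a complete proof which keeps H\'ee's induction but needs neither binary relations nor Garside elements.

\medskip

Sections \ref{prelim} and \ref{reps} fix the notation and the definitions. In section \ref{families} we introduce the linear system, construct its basic solution and prove the classification (theorem \ref{affine}). Section \ref{twisted}, which is independent of section \ref{families}, deals with the twisted representations.

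\section{Preliminaries}\label{prelim}

\subsection{Artin-Tits monoids}\label{monoids}\mbox{}\medskip

Throughout, $\G=(m_{i,j})_{i,j\in I}$ is a Coxeter matrix of \emph{small type} on a finite set $I$, that is, $m_{i,j}\in\{2,3\}$ for $i\ne j$. We write $i\sim j$ when $m_{i,j}=3$; these pairs are the edges of the Coxeter graph. The Artin-Tits monoid $B^+$ has generators $\bs_i$, $i\in I$, and relations $\bs_i\bs_j=\bs_j\bs_i$ if $m_{i,j}=2$ and $\bs_i\bs_j\bs_i=\bs_j\bs_i\bs_j$ if $i\sim j$. Left divisibility is denoted by $\preccurlyeq$. The monoid $B^+$ is cancellative, and any two of its elements have a unique left gcd \cite[\S\S2 and 4]{BS}.

\subsection{Standard root systems}\mbox{}\medskip

Let $E=\bigoplus_{i\in I}\R\a_i$ carry the symmetric bilinear form for which $(\a_i|\a_j)$ is $2$, $0$ or $-1$ according as $m_{i,j}$ is $1$, $2$ or $3$. The reflections $s_i:\b\mapsto\b-(\b|\a_i)\a_i$ generate the Coxeter group, and the images of the $\a_i$ under this group form the root system $\Phi=\Phi^+\sqcup\Phi^-$. A root $\b$ has integer coordinates, all of the same sign, and $(\b|\b)=2$. Its \emph{height} $\het(\b)$ is the sum of its coordinates.

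We call $j$ a \emph{descent} of $\b$ if $(\b|\a_j)>0$, or equivalently if $\het(s_j\b)<\het(\b)$. Every positive root has a descent, since $(\b|\b)>0$.

For $J\subseteq I$, let $E_J$ be the span of the $\a_j$, $j\in J$. The roots in $E_J$ are those of the subgraph with vertex set $J$. \emph{A root outside $E_J$ keeps its sign under the group generated by the $s_j$, $j\in J$}, because one of its non-zero coordinates does not change.

The \emph{depth} $\dep(\b)$ of $\b\in\Phi^+$ is the least length of a product of reflections $s_i$ sending $\b$ into $\Phi^-$. It will only serve for a rescaling. By \cite[Lem.~1.7]{BH},
\begin{equation}\label{depth}
\dep(s_j\b)=\dep(\b)-1\quad\text{if $j$ is a descent of $\b\in\Phi^+\setminus\{\a_j\}$.}
\end{equation}

\subsection{Affine root systems}\mbox{}\medskip

Suppose that $\G$ is \emph{affine}, that is, of type $\tilde A_r$ ($r\geqslant2$), $\tilde D_r$ ($r\geqslant4$) or $\tilde E_r$ ($r=6,7,8$). We use the following classical facts \cite[Ch.~4 and 6]{Kac}. The form is positive semi-definite with kernel $\R\del$, where $\del=\sum_i\del_i\a_i$ for some coprime positive integers $\del_i$. Moreover $\Phi+\del=\Phi$. Since the square of $\b\mp\a_i$ is $4\mp2(\b|\a_i)$, every root $\b$ satisfies
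\begin{equation}\label{CS}
|(\b|\a_i)|\geqslant2\ \Longrightarrow\ \b=p\del\pm\a_i\ \text{ for some }p\in\Z.
\end{equation}

\section{LK-representations}\label{reps}

Fix a commutative unitary ring $\m R$ and $\m b,\m c,\m d\in\m R^\times$, and put
$$q=\m{bc}/\m d^2,\qquad u=q^{-1},\qquad \m a=\m d-\m{bc}/\m d=\m d(1-q).$$
Let $V$ be the free $\m R$-module on $(e_\b)_{\b\in\Phi^+}$, and $V^\star$ its dual. For $j\in I$, the endomorphism $\p_j$ of $V$ is given by $\p_j(e_{\a_j})=0$ and, for $\b\neq\a_j$, by
$$\p_j(e_\b)=\begin{cases}
\m b\,e_{s_j\b}&\text{if }(\b|\a_j)>0,\\
\m d\,e_\b&\text{if }(\b|\a_j)=0,\\
\m a\,e_\b+\m c\,e_{s_j\b}&\text{if }(\b|\a_j)<0.
\end{cases}$$

\begin{defi}[{\cite[\S2.1]{Ca}}]\label{LK}
An \emph{LK-family} is an element $(f_i)_{i\in I}$ of $(V^\star)^I$ such that
\begin{enumerate}
\item[(i)] $f_i(e_{\a_j})=0$ if $i\ne j$,
\item[(ii)] $f_i\p_j=\m df_i$ if $m_{i,j}=2$,
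\item[(iii)] $f_i\p_j=f_j\p_i$ if $i\sim j$.
\end{enumerate}
We write $\F$ for the module of LK-families, and $\F_{\gr}$ for the set of those in which every $f_i(e_{\a_i})$ is a unit.
\end{defi}

The \emph{LK-representation} $w\mapsto\psi_w$ of $B^+$ attached in \cite{Ca} to an LK-family sends $\bs_i$ to the map $\psi_i:v\mapsto\p_i(v)+f_i(v)e_{\a_i}$. It extends to the Artin-Tits group exactly when the family lies in $\F_{\gr}$. The next section uses only definition \ref{LK}.

\section{On LK-families}\label{families}

\subsection{Characterization of LK-families}\mbox{}\medskip

For $j\in I$ and a function $h:\Phi\to\m R$, define $T_jh:\Phi\to\m R$ by
$$T_jh(\b)=\begin{cases}
h(s_j\b)&\text{if }(\b|\a_j)\geqslant0,\\
(1-q)h(\b)+q\,h(s_j\b)&\text{if }(\b|\a_j)<0.
\end{cases}$$
These are the usual formulas for a Hecke algebra acting on a deformed permutation module (see for instance \cite{RV}). Note that $T_jh=h$ whenever $h\circ s_j=h$.

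\begin{defi}
A \emph{solution} is a family $g=(g_i)_{i\in I}$ of functions $\Phi\to\m R$ such that
\begin{equation}\tag{S}
T_jg_i=g_i\ \text{ if }m_{i,j}=2,\qquad\qquad T_jg_i=T_ig_j\ \text{ if }i\sim j.
\end{equation}
It is \emph{positive} if every $g_i$ vanishes on $\Phi^-$.
\end{defi}

For $f\in V^\star$, let $\tilde f:\Phi\to\m R$ be zero on $\Phi^-$ and equal to $(\m d/\m b)^{\dep(\b)-1}f(e_\b)$ at $\b\in\Phi^+$.

\begin{pro}\label{dictionary}
The map $(f_i)\mapsto(\tilde f_i)$ is an isomorphism from $\F$ onto the module of positive solutions.
\end{pro}

\begin{proof}
The map $f\mapsto\tilde f$ identifies $V^\star$ with the functions that vanish on $\Phi^-$. By \eqref{depth} and the definition of $\p_j$, we have $\widetilde{f\p_j}=\m d\,T_j\tilde f$ on $\Phi^+$. So the equations (S), evaluated on $\Phi^+$, are conditions (ii) and (iii). On $\Phi^-$, the function $T_j\tilde f$ takes the value $qf(e_{\a_j})$ at $-\a_j$ and is zero elsewhere. So the equations (S), evaluated on $\Phi^-$, are condition (i).
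\end{proof}

\subsection{An LK-family from the Burau representation}\mbox{}\medskip

In this subsection, $\G$ is any graph of small type. Let $C_j\in\m R^I$ be the vector with coordinate $1+u^2$ at $j$, $-u$ at the neighbours of $j$, and $0$ elsewhere. For $v\in\m R^I$, put $\s_jv=v-v_jC_j$. Then $(\s_jv)_j=-u^2v_j$, and $(\s_jv)_i=v_i$ if $m_{i,j}=2$, while
\begin{equation}\label{burau}
(\s_jv)_i=v_i+uv_j\quad\text{and}\quad(\s_j\s_iv)_i=uv_j\qquad\text{if }i\sim j.
\end{equation}
It follows that
\begin{align*}
\s_i\s_jv&=v-v_iC_i-v_jC_j&&\text{if }m_{i,j}=2,\\
\s_i\s_j\s_iv&=v-(v_i+uv_j)C_i-(v_j+uv_i)C_j&&\text{if }i\sim j.
\end{align*}
Both expressions are symmetric in $i$ and $j$, so the $\s_j$ satisfy the braid relations. This is a dual form of the well-known generalized Burau representation (see for instance \cite{BQ}). We write $\mathbf 1=(1,\dots,1)\in\m R^I$.

\begin{lem}\label{kappa}
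There is a unique map $\ka:\Phi^+\to\m R^I$ such that $\ka(\a_j)=(1-u)\mathbf 1-C_j$ for all $j$, and $\ka(\b)=\s_j\ka(s_j\b)$ whenever $j$ is a descent of $\b\ne\a_j$.
\end{lem}

\begin{proof}
We define $\ka$ by induction on the height. It must be shown that two descents $i\ne j$ of $\b$ give the same value. If $\b\in E_{\{i,j\}}$, then $i\sim j$ and $\b=\a_i+\a_j$, and both values are $(1-u)\mathbf 1-C_i-C_j$.

Otherwise, apply $s_i$ and $s_j$ alternately to $\b$, $m_{i,j}$ times in all, starting with either one. The roots obtained are positive, and both paths end at the same root $\g$. Each step lowers the height, by $(\b|\a_i)$, $(\b|\a_j)$ or their sum. By induction, the two values are therefore the images of $\ka(\g)$ under the two sides of the braid relation between $\s_i$ and $\s_j$.
\end{proof}

We denote the coordinates of $\ka(\b)$ by $\ka_i(\b)$. The induction in the next lemma follows the one used for the coefficients of LK-families in \cite[Prop.~3.2]{CW} and \cite[Lem.~3.5]{P}, with the remark on triangles from \cite[\S3.1]{Ca}.

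\begin{lem}\label{orth}
If $i\sim j$ and $\b\in\Phi^+$ is orthogonal to $\a_i$ and $\a_j$, then $\ka_i(\b)=\ka_j(\b)$.
\end{lem}

\begin{proof}
We use induction on $\het(\b)$, for all edges at once. If $\b$ is simple, both sides equal $1-u$. If not, let $l$ be a descent of $\b$. When $l$ is adjacent to neither $i$ nor $j$, the statement for $s_l\b$ gives the result. The vertex $l$ cannot be adjacent to both: the vector $\a_i+\a_j+\a_l$ would pair non-positively with every simple root, but positively with $\b$.

So we may assume that $l\sim j$ and $m_{i,l}=2$. No root of type $A_3$ is orthogonal to two adjacent simple roots, hence $\b\notin E_{\{i,j,l\}}$. Applying $s_l$, $s_j$, $s_i$ in turn to $\b$ thus gives positive roots. It subtracts successively $z\a_l$, $z\a_j$, $z\a_i$, where $z=(\b|\a_l)>0$, and the last root $\g$ is orthogonal to $\a_j$ and $\a_l$. Now $\ka(\b)=\s_l\s_j\s_i\ka(\g)$, so \eqref{burau} gives $\ka_i(\b)=u\ka_j(\g)$ and $\ka_j(\b)=u\ka_l(\g)$. These are equal by induction.
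\end{proof}

\begin{defi}\label{defF}
Let $\varepsilon(x)$ be $0$, $1$ or $1-u$ according as the integer $x$ is positive, zero or negative. For $\b\in\Phi^+$, put $h_i(\b)=\varepsilon\big((\b|\a_i)\big)\,\ka_i(\b)$. Define $F=(F_i)_{i\in I}$ by
$$F_i(\b)=\begin{cases}
0&\text{if }\b\in\Phi^-,\\
1&\text{if }\b=\a_i,\\
1-u-h_i(\b)&\text{otherwise.}
\end{cases}$$
\end{defi}

\begin{pro}\label{basic}
The family $F$ is a positive solution.
\end{pro}

\begin{proof}
Let $i\ne j$. The definition of $\ka(\a_j)$ gives $h_i(\a_j)=1-u$, so $F_i(\pm\a_j)=0$.

If $m_{i,j}=2$, then $s_j$ fixes $\a_i$ and preserves $\ka_i$ on $\Phi^+\setminus\{\a_j\}$. Hence $F_i\circ s_j=F_i$, and $T_jF_i=F_i$.

Let $i\sim j$. Among the six roots in $E_{\{i,j\}}$, the function $F_i$ is $1$ at $\a_i$, $1-u$ at $\a_i+\a_j$, and $0$ elsewhere. As $(1-q)+q(1-u)=0$, the restriction of $T_jF_i$ to these roots is the indicator function of $\a_i+\a_j$. By symmetry, so is that of $T_iF_j$. At a negative root outside $E_{\{i,j\}}$, both functions vanish.

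There remain the positive roots $\b\notin E_{\{i,j\}}$. Since $T_i$ and $T_j$ fix the constants, we have to show that $T_jh_i(\b)=T_ih_j(\b)$. Put $x=(\b|\a_i)$, $y=(\b|\a_j)$ and $v=\ka(\b)$, and note that $(s_j\b|\a_i)=(s_i\b|\a_j)=x+y$. We may assume that $x\leqslant y$, and we compute with \eqref{burau}.
\begin{itemize}
\item If $x\geqslant0$, the two sides are $h_i(s_j\b)$ and $h_j(s_i\b)$. They vanish unless $x=y=0$, in which case lemma \ref{orth} applies.
\item If $x<0<y$, then $h_j(\b)=0$ and $\ka(s_i\b)=\s_i\s_j\ka(s_j\b)$, so
$$T_ih_j(\b)=q\,\varepsilon(x+y)\,u\ka_i(s_j\b)=h_i(s_j\b)=T_jh_i(\b).$$
\item If $x<0=y$, then
$$T_ih_j(\b)=(1-q)v_j+q(1-u)(v_j+uv_i)=(1-u)v_i=T_jh_i(\b).$$
\item If $y<0$, then
$$T_ih_j(\b)=(1-u)\big((1-q)v_j+q(v_j+uv_i)\big)=(1-u)(v_i+v_j),$$
which is symmetric in $i$ and $j$.\qedhere
\end{itemize}
\end{proof}

Together with proposition \ref{dictionary}, this gives the following.

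\begin{cor}
The set $\F_{\gr}$ is non-empty for every Coxeter graph of small type.
\end{cor}

\begin{rem}
When $\G$ has no triangle and $(\m b,\m c,\m d)=(q,1,1)$, the elements $q^{\dep(\b)+1}F_i(\b)$ are the polynomials that Paris defines by nine rules in \cite[\S3]{P}. In types $ADE$, Cohen and Wales \cite[\S3]{CW} also give a formula split according to the sign of $(\b|\a_i)$, in terms of recursively defined exponents; they obtain it after proving existence. Another link between the LK and Burau representations of braid groups is described in \cite{Ko}.
\end{rem}

\subsection{The affine case}\mbox{}\medskip

Let $\G$ now be affine. Fix an edge $i_0\sim j_0$, and put $\g_p=p\del-\a_{i_0}-\a_{j_0}$ for $p\geqslant1$. Castella's map $\mu=(\mu_n)_{n\in\N}:\F\to\m R^\N$ is given by
\begin{align*}
\mu_{2p}(f)&=f_{i_0}(e_{p\del+\a_{i_0}})&&(p\geqslant0),\\
\mu_{2p-1}(f)&=\m{cd}\,f_{i_0}(e_{p\del-\a_{i_0}})-\m{bc}\,f_{i_0}(e_{\g_p})-\m d^2f_{j_0}(e_{\g_p})&&(p\geqslant1).
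\end{align*}

\begin{thm}[{\cite[\S3.4]{Ca}}]\label{affine}
The map $\mu$ is an isomorphism of $\m R$-modules. It sends $\F_{\gr}$ onto $\m R^\times\times\m R^{\N_{\geqslant1}}$, and it is the same for every choice of $(i_0,j_0)$.
\end{thm}

\begin{nota}
Put $\b_{2p,i}=p\del+\a_i$ and $\b_{2p-1,i}=p\del-\a_i$. The $\b_{n,i}$, $n\in\N$, are the positive roots in $\Z\del\pm\a_i$. Their height $H_n$ does not depend on $i$, and it increases strictly with $n$ because $\het(\del)\geqslant3$. For a positive solution $g$, put
$$\nu_{2p}(g)=g_{i_0}(\b_{2p,i_0}),\qquad
\nu_{2p-1}(g)=g_{i_0}(\b_{2p-1,i_0})-g_{i_0}(\g_p)-u\,g_{j_0}(\g_p).$$
\end{nota}

If $g=(\tilde f_i)$, then \eqref{depth} gives
\begin{equation}\label{munu}
\mu_n(f)=(\m b/\m d)^{\dep(\b_{n,i_0})-1}\,\nu_n(g)\times
\begin{cases}1&\text{for $n$ even,}\\ \m{cd}&\text{for $n$ odd.}\end{cases}
\end{equation}
So $\mu$ is bijective if and only if $\nu=(\nu_n)$ is a bijection from the positive solutions onto $\m R^\N$.

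\begin{pro}\label{inj}
The map $\nu$ is injective.
\end{pro}

\begin{proof}
Let $g$ be a non-zero positive solution. Choose $(i,\b)$ with $g_i(\b)\ne0$ and $\het(\b)$ minimal. We first show that $|(\b|\a_i)|\geqslant2$.

Suppose that $\b$ has a descent $j\ne i$, and put $\g=s_j\b$. Then $g_i(\g)=0$ and $T_jg_i(\g)=qg_i(\b)\ne0$. By (S), we get $i\sim j$ and $T_ig_j(\g)\ne0$. By minimality, $s_i$ must raise the height of $\g$, as $s_j$ does. Hence $(\b|\a_i)=(\g|\a_i)+(\g|\a_j)\leqslant-2$.

Suppose that $i$ is the only descent of $\b$. No neighbour $j$ of $i$ has $(\b|\a_j)=0$, since this would give $g_i(\b)=T_jg_i(\b)=T_ig_j(\b)=g_j(s_i\b)=0$. Using $(\a_i|\del)=0$, we obtain
$$0=(\b|\del)\leqslant\del_i(\b|\a_i)-\sum_{j\sim i}\del_j=\del_i\big((\b|\a_i)-2\big),$$
so $(\b|\a_i)\geqslant2$.

By \eqref{CS}, $\b=\b_{n,i}$ for some $n$. For any edge $k\sim l$, evaluate $T_lg_k=T_kg_l$ at $p\del+\a_k+\a_l$ if $n=2p$, and at $p\del-\a_k-\a_l$ (where $g$ vanishes) if $n=2p-1$. This yields $g_k(\b_{n,k})=g_l(\b_{n,l})$. As $\G$ is connected and $g$ vanishes in height less than $H_n$, we conclude that $\nu_n(g)=g_{i_0}(\b_{n,i_0})=g_i(\b)\ne0$.
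\end{proof}

\begin{pro}\label{surj}
The map $\nu$ is surjective.
\end{pro}

\begin{proof}
Let $\chi_\b$ be the indicator function of a root $\b$. Define families $F^{(n)}$, $n\in\N$, by
$$F^{(2p)}_i(\b)=F_i(\b-p\del),\qquad\qquad F^{(2p-1)}_i=\chi_{p\del-\a_i}.$$
The first is a solution by proposition \ref{basic}, because translation by $\del$ commutes with every $T_j$. The second is a solution because $s_j$ fixes $p\del-\a_i$ if $m_{i,j}=2$, and $T_j\chi_{p\del-\a_i}=q\chi_{p\del-\a_i-\a_j}$ if $i\sim j$.

The family $F^{(n)}$ vanishes in height less than $H_n$, and $F^{(n)}_i(\b_{n,i})=1$. So for any $(x_n)\in\m R^\N$, the sum $g=\sum_nx_nF^{(n)}$ is finite at each root, is a positive solution, and satisfies
$$\nu_m(g)=x_m+\sum_{n<m}x_n\,\nu_m(F^{(n)})\qquad(m\in\N).$$
This system is unitriangular, so $\nu(g)$ can be prescribed arbitrarily.
\end{proof}

\begin{proof}[Proof of theorem \ref{affine}]
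The two propositions show that $\mu$ is an isomorphism, and that every positive solution has the form $\sum_nx_nF^{(n)}$. The corresponding LK-family has $f_i(e_{\a_i})=x_0=\mu_0(f)$ for all $i$, which gives the image of $\F_{\gr}$.

For the last assertion, let $m>n$. If $n$ is odd, then $\nu_m(F^{(n)})=0$. If $n$ is even, then $\nu_m(F^{(n)})=\nu_{m-n}(F)$. For $p\geqslant1$ and $v=\ka(\g_p)$, we have $\nu_{2p}(F)=1-u$ and
$$\nu_{2p-1}(F)=(1-u)\big((1-v_{i_0}-uv_{j_0})-(1-v_{i_0})-u(1-v_{j_0})\big)=-u(1-u).$$
None of these values involves the edge, so $\nu$ does not depend on it. Nor do the factors in \eqref{munu}. Indeed, for $k\sim l$, comparing $\b_{n,k}$ and $\b_{n,l}$ with $p\del\pm(\a_k+\a_l)$ by means of \eqref{depth} shows that they have the same depth.
\end{proof}

\section{Twisted LK-representations}\label{twisted}

\subsection{Definition}\mbox{}\medskip

Let $\G$ again be any graph of small type. A group $G$ of automorphisms of $\G$ acts on $B^+$, on $\Phi^+$ and on $V$. Let $\psi$ be the LK-representation attached to an LK-family such that $f_{\tau(i)}(e_{\tau(\b)})=f_i(e_\b)$ for all $i$, $\b$ and $\tau\in G$. Then $\tau\psi_i\tau^{-1}=\psi_{\tau(i)}$, so the fixed submonoid $(B^+)^G$ stabilizes the fixed submodule $V^G$. The resulting representation $\psi^G$ is the \emph{twisted LK-representation} of \cite{Di,Ca}.

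\subsection{Twisted faithfulness criterion}\mbox{}\medskip

As in \cite{Ca}, sums and products of positive elements of a totally ordered ring are understood to be positive.

\begin{thm}[{\cite[\S4.2]{Ca}}]\label{faithful}
Suppose that
\begin{enumerate}
\item[(i)] the image of $\psi^G$ is a left cancellative monoid,
\item[(ii)] some homomorphism $x\mapsto\overline x$ from $\m R$ to a totally ordered commutative ring sends $\m a,\m b,\m c,\m d$ to positive elements and every $f_i(e_\b)$ to $0$.
\end{enumerate}
Then $\psi^G$ is faithful.
\end{thm}

For $w\in B^+$, the matrix $\overline{\psi_w}$ is a product of matrices $\overline{\p_j}$. Its entries are thus non-negative, and each row has only finitely many non-zero ones. Let $r_w(\b)$ be the sum of the row of index $\b$. The following lemma is H\'ee's argument \cite[Prop.~2]{H}, written for row sums.

\begin{lem}\label{rows}
We have $r_w(\a_i)=0$ if and only if $\bs_i\preccurlyeq w$.
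\end{lem}

\begin{proof}
The row $\a_i$ of $\p_i$ is zero, which gives one implication. For the other, let $r_w(\a_i)=0$ and use induction on the length of $w$. Clearly $w\ne1$. Write $w=\bs_jw_1$, where we may assume $j\ne i$. Then
$$0=r_w(\a_i)=\begin{cases}
\overline{\m d}\,r_{w_1}(\a_i)&\text{if }m_{i,j}=2,\\
\overline{\m a}\,r_{w_1}(\a_i)+\overline{\m b}\,r_{w_1}(\a_i+\a_j)&\text{if }i\sim j.
\end{cases}$$
So $r_{w_1}(\a_i)=0$, and $w_1=\bs_iw_2$ by induction. If $m_{i,j}=2$, we are done. If $i\sim j$, we also have $0=r_{w_1}(\a_i+\a_j)=\overline{\m c}\,r_{w_2}(\a_j)$. Hence $\bs_j\preccurlyeq w_2$ by induction, and $\bs_i\bs_j\bs_i=\bs_j\bs_i\bs_j\preccurlyeq w$.
\end{proof}

\begin{proof}[Proof of theorem \ref{faithful}]
Let $w,w'\in(B^+)^G$ satisfy $\psi^G_w=\psi^G_{w'}$. Their left gcd is fixed by $G$, by uniqueness, and so are the two quotients, by cancellation in $B^+$. By (i), we may therefore assume that this gcd is $1$.

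The maps $\psi_w$ and $\psi_{w'}$ agree on $\sum_{\b\in\Theta}e_\b$ for each $G$-orbit $\Theta$ in $\Phi^+$. Summing coordinatewise over the orbits gives $r_w=r_{w'}$. By lemma \ref{rows}, a generator that divides one of $w$, $w'$ divides both. Hence no generator divides either of them, and $w=w'=1$.
\end{proof}

\end{document}
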